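\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\bbz{\mathbb{Z}}
\def\bbr{\mathbb{R}}
\def\tU{\tilde U}
\def\Kos{\mathsf{K}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Derived categories of Cubist algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebras attached to two parallelotope tilings of Euclidean space are derived equivalent exactly when the zones of the tilings have the same pattern of intersections and, up to a linear map, the same directions. In particular we classify the Cubist algebras of Chuang and Turner up to derived equivalence, over any field. The algebra of every tiling is Koszul and symmetric, but in each dimension at least three there is a tiling whose algebra has no highest weight structure.
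\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tilings and their algebras}
How much of a tiling can be seen from the derived category of its algebra?

Chuang and Turner \cite{CT} attach algebras $U_\X$ and $V_\X$ to certain tilings $\X$ of $\bbr^{r-1}$ with $r$ edge directions. They prove that $U_\X$ is Koszul, symmetric and quasi-hereditary, and that a flip of the tiling does not change its derived category. This compares tilings which differ in a bounded region. We give a condition for derived equivalence which is necessary as well as sufficient, and we allow any number of edge directions.

By a \emph{tiling} we mean a face-to-face tiling of $\bbr^d$ by parallelotopes, with finitely many tiles up to translation. Its edges fall into \emph{zones}, a zone $H$ consisting of translates of one vector $v_H$ placed along a hypersurface. The \emph{nerve} $N(\X)$ is the simplicial complex whose faces are the sets of zones passing through a common tile. It records which zones cross, and forgets where they do so. A tiling is \emph{unimodular} if the $v_H$ lie in $\bbz^d$ and any $d$ of them have determinant $0$ or $\pm1$. The algebras, which are defined over a field $k$, are described in Section~\ref{sec:def}.

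\begin{theorem}\label{main}
Let $\X$ and $\X'$ be tilings of $\bbr^d$ and $\bbr^{d'}$, with $d,d'\geq1$. Suppose that $k\supseteq\bbr$, or that $k$ is arbitrary and both tilings are unimodular. The following are equivalent.
\begin{enumerate}
\item $U_\X$ and $U_{\X'}$ are derived equivalent.
\item $U_\X$ and $U_{\X'}$ are derived equivalent as graded algebras.
\item There are a simplicial isomorphism $\phi:N(\X)\to N(\X')$ and a linear isomorphism $g:\bbr^d\to\bbr^{d'}$ such that $gv_H$ is parallel to $v'_{\phi H}$ for every zone $H$.
\end{enumerate}
\end{theorem}

Derived equivalence refers here to the derived categories of all modules. For bounded derived categories of finite dimensional modules we prove only a sufficient condition (Proposition~\ref{finite}), which includes the case of flips.

We also determine whether the three properties above persist for general tilings.
\begin{itemize}
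\item $U_\X$ and $V_\X$ are always Koszul, and $V_\X$ has global dimension $2d$ (Theorem~\ref{koszul}).
\item $U_\X$ is always symmetric, of Loewy length $2d+1$ (Theorem~\ref{symmetric}).
\item $U_\X$ is quasi-hereditary if $d\leq2$. For each $d\geq3$ there is a tiling such that no order makes $U_\X$ quasi-hereditary (Theorem~\ref{qh}).
\end{itemize}

\subsection{The case of Cubist subsets}
The tilings of \cite{CT} come from \emph{Cubist subsets} $\X=\{x\in\X^-\mid x+(1,\ldots,1)\notin\X^-\}$, where $\X^-$ is a nonempty proper order ideal of $\bbz^r$. Define the $i$-th \emph{shadow} of $\X$ to be the set of those $(x_j)_{j\neq i}$ for which the line $\{(x_1,\ldots,x_r)\mid x_i\in\bbz\}$ meets both $\X^-$ and its complement. Let $E_j\subseteq\bbz$ be the set of values taken by $x_j$ on the shadows.

\begin{corollary}\label{cubist}
Let $\X,\X'\subset\bbz^r$ be Cubist subsets, with $r\geq3$, and let $k$ be any field. Then $U_\X$ and $U_{\X'}$ are derived equivalent if and only if, after a permutation of coordinates, there are bijections $E_j\to E'_j$ carrying each shadow of $\X$ onto the corresponding shadow of $\X'$.
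\end{corollary}

A flip leaves the shadows unchanged. But the bijections need not be monotone, so the corner $\X^-=\bbz_{\leq0}^r$ gives the same derived category as every half-space $\{\sum a_ix_i\leq0\}$ with all $a_i>0$. On the other hand, let $\lambda$ be a Young diagram placed in the corner of $\bbz^2_{\leq0}$. The derived category attached to $(\bbz^2_{\leq0}\setminus\lambda)\times\bbz_{\leq0}$ determines $|\lambda|$, which is the number of pairs of disjoint nonparallel zones. Outside the Cubist family, Theorem~\ref{main} and de Bruijn's description \cite{dB} show that all Penrose rhombus tilings have derived equivalent algebras.

\subsection{Earlier work}
Turner \cite{T} extended the construction of \cite{CT} to projections of arbitrary codimension, and studied planar tilings in particular. We claim no novelty for the definitions, or for the planar cases of the three listed properties.

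Related algebras were attached to finite hyperplane arrangements by Braden, Licata, Proudfoot and Webster \cite{BLPW}. They computed the centre, and proved that translating the hyperplanes preserves the derived category; our bimodule is modelled on theirs. Periodic arrangements give Koszul algebras by \cite{MW,SV}. Kowalenko and Mautner \cite{KM} treated finite oriented matroid programs. They obtained derived equivalences under Euclidean hypotheses, and observed that standard filtrations can fail for a non-Euclidean program. Eberhardt and Mautner \cite{EM} proved Koszul duality between the analogues, for finite affine oriented matroids with normal crossings, of our $\tU_\X$ and $V_\X\otimes_Sk$. Theorem~\ref{koszul} should be seen as a variant of their result. Our main contributions are the classification in Theorem~\ref{main}, and the example in Theorem~\ref{qh}, which excludes all orders at once. Other borrowed ideas are credited where they are used.

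\section{Combinatorics of tilings}

\subsection{Zones and walls}
We write $\X$ both for a tiling of $\bbr^d$ and for its set of vertices, and we call its faces \emph{cubes}. A \emph{zone} is a class of edges under the equivalence relation generated by being parallel edges of one cube. Let $E$ be the set of zones, and $\sigma(Q)$ the set of zones of a cube $Q$. For each $H\in E$ fix one of its two edge vectors $v_H$. If $H\in\sigma(Q)$, the midpoints of the $H$-edges of $Q$ span a mid-section of $Q$. The union of these mid-sections is the \emph{wall} of $H$, which we also denote by $H$.

\begin{lemma}\label{wall}
Projection along $v_H$ is a homeomorphism $H\to\bbr^d/\bbr v_H$, and takes the mid-sections to the cubes of a tiling. The walls of this tiling are the images of the nonempty sets $G\cap H$, for $G\neq H$.
\end{lemma}

\begin{proof}
A point of $H$ lies in the relative interior of a cube with an $H$-edge, so near that point the tiling is invariant under small translations along $v_H$. Hence the projection is a local homeomorphism. The wall is closed and connected, and the projection changes lengths of paths by a bounded factor, there being finitely many shapes of tile. It is therefore a covering, and so a homeomorphism.

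Thus each wall is the graph of a continuous function. It bounds two closed \emph{half-spaces} $H^+$ and $H^-$, with $v_H$ pointing into $H^+$. The image of $G\cap H$ is a union of walls whose edge vector is the image of $v_G$. A line in that direction crosses each of them, always from $G^-$ to $G^+$, so there is at most one.
\end{proof}

By induction, the intersection of the walls in a face $\sigma$ of $N(\X)$ is a copy of $\bbr^{d-|\sigma|}$, carrying a tiling whose nerve is the link of $\sigma$. We call it a \emph{flat}. In particular the maximal faces of $N(\X)$ correspond bijectively to the tiles. No wall meets every tile; applying this in flats, we see that every face of $N(\X)$ is an intersection of maximal faces.

For a vertex $x\in H^\pm$ put $x_H=\pm1$, and let $h_H:\bbr^d\to[-1,1]$ extend $x\mapsto x_H$ affinely over each cube. For sign vectors $x,y$ put $\Sep(x,y)=\{H\mid x_H\neq y_H\}$, and let $y^\rho$ be obtained from $y$ by changing the signs in $\rho\subseteq E$. Vertices satisfy $x-y=\sum_{H\in\Sep(x,y)}x_Hv_H$, so the $h_H$ embed the tiling as a subcomplex of $[-1,1]^E$.

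A zone $K$ may be \emph{contracted}, by removing the slab $\{|h_K|<1\}$ and translating $\{h_K=1\}$ by $-v_K$. The other functions $h_H$ descend to the resulting tiling. Its zones are therefore $E\setminus\{K\}$, with the same intersections and the same sides as before.

For $I\subseteq E$ and $\tau\in\{\pm1\}^I$, let $\X_\tau$ be the subcomplex on which $h_H=\tau_H$ for all $H\in I$. An \emph{acyclic} space is a nonempty one with vanishing reduced integral homology.

\begin{lemma}\label{acyclic}
Every finite intersection of walls and half-spaces is empty or acyclic, and so is every $\X_\tau$.
\end{lemma}

\begin{proof}
The first claim holds for flats. If $Y$ and $Y\cap H$ are empty or acyclic, then so are $Y\cap H^\pm$ by Mayer--Vietoris, and we induct on the number of half-spaces. If $I$ is finite, moving each coordinate $h_H$ linearly to $\tau_H$ deforms $\bigcap_{H\in I}H^{\tau_H}$ onto $\X_\tau$.

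In general, take a nonempty finite set of vertices of $\X_\tau$, and let $\tau'$ consist of all their common signs. Then $\X_{\tau'}$ is a finite subcomplex of $\X_\tau$. Let $\tau''$ be the restriction of $\tau'$ to the finitely many zones of edges leaving $\X_{\tau'}$. As $\X_{\tau''}$ is connected, it equals $\X_{\tau'}$. So $\X_\tau$ is a directed union of acyclic subcomplexes.
\end{proof}

For $y\in\X$ put $\Sigma_y=\{\sigma(Q)\mid y\in Q\}$. This is a simplicial $(d-1)$-sphere, since it indexes a complete fan with rays $-y_Hv_H$. We write $\Sigma[J]$ for the subcomplex of $\Sigma$ induced on the vertices lying in $J$.

\begin{lemma}\label{link}
If $x\neq y$ are vertices, then $\Sigma_y[\Sep(x,y)]$ is acyclic. If $y^\rho\in\X$ for all subsets $\rho$ of a finite set $\sigma$, then $\sigma\in\Sigma_y$.
\end{lemma}

\begin{proof}
Let $Y=\X_\tau$, where $\tau$ consists of the common signs of $x$ and $y$. The cubes of $Y$ not containing $y$ form the union $Y_0$ of the subcomplexes $Y\cap\{h_H=x_H\}$, for $H\in\Sep(x,y)$. All intersections of these contain $x$, so they are acyclic, and hence so is $Y_0$. The chain complex of $(Y,Y_0)$ is thus exact, and it is the augmented chain complex of $\Sigma_y[\Sep(x,y)]$. For the second claim, by induction $\Sigma_y[\sigma]$ contains the boundary of $\sigma$; now take $x=y^\sigma$.
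\end{proof}

Say that $\tau$ is \emph{realised} on a flat $F$ if $F\cap\X_\tau\neq\emptyset$. If no flat is mentioned we mean $F=\bbr^d$. For a minimal nonface $J$ of $N(\X)$ and $H\in J$, let $\epsilon_J(H)=\pm1$ be the side of $H$ containing the flat of $J\setminus\{H\}$. The next lemma is familiar from Lawrence's theory of lopsided sets \cite{L}.

\begin{lemma}\label{missing}
Let $J$ be finite. A sign vector $\tau$ on $J$ is unrealised, with all its proper restrictions realised, if and only if $J$ is a minimal nonface and $\tau=-\epsilon_J$.
\end{lemma}

\begin{proof}
By the connectedness in Lemma~\ref{acyclic}, a sign vector realised on a flat $F$ on both sides of $H$ is realised on $F\cap H$.

Let $\tau$ be minimal unrealised, so that each $\tau^{\{K\}}$ is realised. For distinct $H,K\in J$, the restriction of $\tau$ to $J\setminus\{H,K\}$ is realised on both sides of $H$, hence on $H$. Its restriction to $J\setminus\{H\}$ is not realised on $H$, so it is minimal unrealised there. Repeating this, we find that the flat of $J\setminus\{K\}$ is nonempty and does not realise $\tau_K$, as required.

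Conversely let $J$ be a minimal nonface. Any sign vector on $J$ agreeing with $\epsilon_J$ at $K$ is realised at a vertex of a cube meeting the flat of $J\setminus\{K\}$. If $-\epsilon_J$ were realised as well, repeated use of our first remark would make $J$ a face.
\end{proof}

\subsection{Fans in the nerve}
When the walls are hyperplanes, the following says that a twisted polytope sheaf has compact support; see \cite{Z}. Our walls are bent, and nonparallel ones need not meet.

\begin{proposition}\label{fan}
Let $\Sigma$ be a finite subcomplex of $N(\X)$ such that the cones spanned by $\{v_H\mid H\in\sigma\}$, for $\sigma\in\Sigma$, are distinct and form a complete fan. Then $\Sigma(p)=\Sigma[\{H\mid p\in H^+\}]$ is acyclic for all $p$ outside a compact set.
\end{proposition}

\begin{proof}
We induct on $d$, the case $d=1$ being clear. Put $O_\sigma=\bigcap_{H\in\sigma}H^+$. Let $\mathcal F$ be the complex of sheaves on $\bbr^d$ with $\mathcal F^j=\bigoplus_{\sigma\in\Sigma,\,|\sigma|=j}\bbz_{O_\sigma}$, whose stalk at $p$ is the augmented cochain complex of $\Sigma(p)$. When $p$ leaves a wall $H\in\Sigma$ on its negative side, $\Sigma(p)$ loses the vertex $H$. If $p$ is far from the origin, the link of this vertex in $\Sigma(p)$ is acyclic, by induction applied to the wall $H$. Walls through a point may be left one at a time. So the cohomology sheaves of $\mathcal F$ are locally constant outside a ball.

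Suppose $d\geq3$. These sheaves are then constant outside the ball. Each $O_\sigma$ is acyclic and $\Sigma$ is a sphere, so $H^*(\mathcal F)$ lies in degree $d$. For $\sigma\neq\emptyset$ the manifold $O_\sigma$ also has acyclic boundary, by Lemma~\ref{acyclic}, so $H_c^*(O_\sigma)=0$ by Lefschetz duality. Thus $H_c^*(\mathcal F)$ lies in degree $d$ too. By the long exact sequence, the limit $\varinjlim_B H^*(\bbr^d\setminus B,\mathcal F)$ over balls $B$ lies in degrees $d-1$ and $d$. If the distant stalks had nonzero cohomology, with least degree $a$ and greatest degree $b$, the hypercohomology spectral sequence would make this limit nonzero in degrees $a$ and $b+d-1$. These differ by at least $2$, a contradiction.

Suppose $d=2$. It suffices to find one distant $q$ with $\Sigma(q)$ acyclic. Let walls $A,B$ meet at $p$. We claim that
\[
p+av_A+bv_B\notin A^-\cap B^-\qquad(a,b>0),
\]
and likewise with either orientation reversed. In the coordinates $p+sv_A+tv_B$ the walls are graphs $s=f(t)$ and $t=g(s)$ through the origin. If $a\leq f(b)$ and $b\leq g(a)$, then $g(s)=b$ for some $0<s\leq a$. The point $(s,b)$ of $B$ lies strictly on the positive side of $A$, by Lemma~\ref{wall}. So $s>f(b)\geq a$, which is absurd.

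Take $q$ on no wall and far away in a generic direction $w$. List the vertices $H_1,\ldots,H_m$ of $\Sigma$ anticlockwise from $w$, the first $j$ of them preceding $-w$, and let $q_i$ be the side of $H_i$ containing $q$. The claim excludes
\[
(q_i,q_{i+1})=(-,+)\ \ (i<j),\qquad (q_i,q_{i+1})=(+,-)\ \ (j<i<m),
\]
as well as $(q_j,q_{j+1})=(+,+)$ and $(q_m,q_1)=(-,-)$. So the plus signs form a nonempty proper arc of the cycle $\Sigma$.
\end{proof}

\subsection{Matched tilings}
Two tilings $\X,\X'$ of $\bbr^d$ are \emph{matched} if their zones have been identified so that $N(\X)=N(\X')$, and each $v'_H$ is a positive multiple of $v_H$. Vertices of both are then sign vectors on one set $E$. Note that $\Sep(x,y)$ may be infinite for $x\in\X$ and $y\in\X'$. Corresponding flats of matched tilings are matched, and so are corresponding contractions.

\begin{proposition}\label{signs}
Let $\X,\X'$ be matched. Then $\epsilon'_J=\pm\epsilon_J$ for every minimal nonface $J$. Consequently, for $y,z\in\X'$, the restriction of $y$ to $\Sep(y,z)$ is realised in $\X$.
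\end{proposition}

\begin{proof}
We must compare the products $\epsilon_J(H)\epsilon_J(G)$ in the two tilings, for distinct $H,G\in J$. Passing to the flat of $J\setminus\{H,G\}$, we may assume $J=\{H,G\}$. Call a pair of disjoint walls \emph{bad} if the two products differ. If $d=1$, each product is $-1$ or $1$ according as $v_H,v_G$ have the same or opposite directions, so there are no bad pairs. Let $d\geq2$. By induction, no wall meets both members of a bad pair.

Suppose $\{H,G\}$ is bad. Take a shortest path in $\X'$ from an $H$-edge to a $G$-edge, and contract its zones in both tilings. Now $H$ and $G$ are vertices of $\Sigma=\Sigma'_y$ for some $y\in\X'$. Reorient zones so that all signs of $y$ are $-1$. Then Proposition~\ref{fan} applies to $\Sigma$ and $\X$. In $\X'$, any two disjoint walls belonging to $\Sigma$ lie on each other's negative sides.

From now on we work in $\X$. Exchanging $H$ and $G$ if necessary, the set
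\[
\mathcal B=\{K\in\Sigma\mid K\cap H=\emptyset,\ K\subset H^-,\ H\subset K^+\}
\]
of vertices of $\Sigma$ contains $G$. Each $K\in\mathcal B$ forms a bad pair with $H$, and satisfies $H^+\subset K^+$. Choose $p\in H^+$ so far away that $\Sigma(p)$ is connected. This complex contains $\mathcal B$ and $H$, so it has an edge $\{K,L\}$ with $K\in\mathcal B$ and $L\notin\mathcal B$. The wall $L$ meets $K$, so it is disjoint from $H$, and lies in $H^-$. The connected set $H^+$ then misses $L$ and contains $p\in L^+$. Hence $H\subset L^+$, and $L\in\mathcal B$, a contradiction.

If the last assertion failed, Lemma~\ref{missing} would give a minimal nonface $J\subseteq\Sep(y,z)$ with $y|_J=-\epsilon_J$. Then one of $y|_J$ and $z|_J$ would equal $-\epsilon'_J$, which is not realised in $\X'$.
\end{proof}

\section{Algebraic preliminaries}\label{sec:prelim}

Our algebras have the form $A=\bigoplus e_xAe_y$ for a family of orthogonal idempotents, and modules satisfy $W=\bigoplus e_xW$. Two algebras are \emph{derived equivalent} if the derived categories of all their modules are equivalent as $k$-linear triangulated categories. A \emph{tilting family} is a family of objects $T_y$ which generates $K^b(A\text{-proj})$ as a thick subcategory, and satisfies $\Hom(T_y,T_z[n])=0$ for $n\neq0$. Its endomorphism algebra $B$ has $e_yBe_z=\Hom(T_y,T_z)$.

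By the theorem of Rickard and Keller \cite{R1,K}, $A$ and $B$ are derived equivalent exactly when $B$ arises in this way. We speak of a derived equivalence \emph{of graded algebras} if the $T_y$ are complexes of graded modules inducing the given grading on $B$. The derived categories of graded modules are then equivalent too, compatibly with the grading shift $\langle1\rangle$.

The \emph{centre} $Z(A)$ consists of the elements of $\prod e_xAe_x$ which commute with $A$. We give it the product topology. The action on a tilting family is an isomorphism $Z(A)\to Z(B)$, both rings being the endomorphism ring of a two-sided tilting complex \cite{R2,K}. It is a homeomorphism, since each $T_y$ involves finitely many idempotents, and likewise for the inverse equivalence. In the graded case it identifies the homogeneous elements of each degree.

We need two facts on face rings \cite[Chapters II, III]{St}. Let $\Sigma$ be a finite pure simplicial complex of dimension $d-1$. If $d$ linear forms are independent on each maximal face, then the quotient of $k[\Sigma]$ by them is spanned by squarefree monomials. If $\Sigma$ is a sphere, then $k[\Sigma]$ is Gorenstein with Hilbert series $h(q)/(1-q)^d$, where $\deg h=d$ and $h(1)$ is the number of maximal faces.

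\section{Definitions}\label{sec:def}

A \emph{labelling} of $\X$ is a family $\ell_H\in k^d$, for $H\in E$, such that the labels of each tile form a basis. In Theorem~\ref{main} we take $\ell_H$ to be the image of $v_H$; elsewhere any labelling is allowed. Let $S$ be the symmetric algebra on $k^d$, and $R$ the symmetric algebra on its dual, both generated in degree $2$. For sign vectors put
\[
\ell(x,y,z)=\prod_{H\,:\,x_H=z_H\neq y_H}\ell_H\ \in S,
\]
whenever this product is finite.

\begin{definition}
Let $V=V_\X$ be the $S$-algebra with basis $p_{xy}$, for $x,y\in\X$, where $\deg p_{xy}=|\Sep(x,y)|$ and $p_{xy}p_{yz}=\ell(x,y,z)p_{xz}$. Other products are zero, and $e_x=p_{xx}$.
\end{definition}

Form a quiver by replacing each edge of $\X$ with two opposite arrows of degree $1$. Let $u_H$ be the formal sum of the arrows in the zone $H$, and put $t_H=u_H^2$.

\begin{definition}
Let $\tU=\tU_\X$ be the path algebra modulo the following relations: for $x\neq z$, the sum of the paths of length two from $x$ to $z$ is zero. Equivalently, $u_Hu_G=-u_Gu_H$ for $H\neq G$. The central elements
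\[
\theta_\xi=\sum_H\xi(\ell_H)t_H,\qquad \xi\in(k^d)^*,
\]
make $\tU$ an $R$-algebra. Let $U=U_\X=\tU\otimes_Rk$.
\end{definition}

These algebras have anti-involutions fixing the $e_x$. Their isomorphism types are unchanged by applying an element of $GL_d(k)$ to the labels. They are also unchanged by rescaling each $\ell_H$, since we may rescale the arrows crossing $H$ in one direction.

For a Cubist subset, take $v_j$ to be the image of the $j$-th basis vector in $\bbz^r/\bbz(1,\ldots,1)$. The tiling is unimodular. The relations of $\tU$ are the square and supercommutation relations of \cite{CT}, and $\theta_\xi=0$ gives their Heisenberg relations. So $U_\X$ is the Cubist algebra defined there.

Fix a vertex $o$ and a total order on $E$. Multiply both arrows on the $H$-edge at $x$ by $(-1)^n$, where $n=|\{G\in\Sep(o,x)\mid G<H\}|$. This makes the $u_H$ commute, and leaves the $t_H$ unchanged. We call the result the \emph{commuting presentation}.

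\begin{lemma}\label{local}
In the commuting presentation, $\tU e_y$ is the face ring $k[\Sigma_y]$ in the variables $u_H$. It is free of finite rank over $R$. If $f_y$ tiles contain $y$, then $\dim Ue_y=2^df_y$ and $\dim e_yUe_y=f_y$. The socle of $Ue_y$ is the one dimensional space $e_yU_{2d}e_y$.
\end{lemma}

\begin{proof}
The monomials $u^ae_y$ span $\tU e_y$. If the support of $a$ is not in $\Sigma_y$, it has a subset $\rho$ with $y^\rho\notin\X$, by Lemma~\ref{link}, and the monomial vanishes. Conversely $k[\Sigma_y]$ is a $\tU$-module, if we place $u^a$ at the vertex $y^{\{H\mid a_H\text{ odd}\}}$. This proves the first claim, and shows that $e_y\tU e_y$ is the face ring in the variables $t_H$. A basis of the $\theta_\xi$ is a system of parameters in both rings, quadratic in the first and linear in the second. The rest follows from the Gorenstein property.
\end{proof}

\section{Koszulity and symmetry}

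\begin{theorem}\label{koszul}
$U_\X$ and $V_\X$ are Koszul, and dual to each other. Every simple graded $V_\X$-module has projective dimension $2d$.
\end{theorem}

\begin{proof}
We use the anticommuting presentation. The quadratic relations of $V$ equate the two paths round a square, and impose on the loops of length two the linear relations among their labels. So they form the orthogonal complement of the relations of $U$. Consider the Koszul complex
\[
\Kos_y=\bigoplus_zVe_z\otimes(e_zUe_y)^*,\qquad
\partial(v\otimes\varphi)=\sum_Hvp_H\otimes\varphi(u_H\,\cdot\,),
\]
where $p_H$ is the sum of the $p_{zz'}$ along $H$-edges. It is linear and of length $2d$. We must show that it resolves the simple module $L_y$.

Fix $x$, and put $J=\Sep(x,y)$. Then $e_x\Kos_y$ is a finite complex of graded free $S$-modules. The dual of $e_x\Kos_y\otimes_Sk$ is $Ue_y$ with differential $\delta=\sum\delta_H$. Here $\delta_H(u^a)=u_Hu^a$ if $H\in J$ and $a_H$ is even, or if $H\notin J$ and $a_H$ is odd; otherwise $\delta_H(u^a)=0$. The same formula defines an $R$-linear differential on $\tU e_y$. It preserves the numbers
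\[
b_H=\lfloor a_H/2\rfloor\quad(H\in J),\qquad b_H=\lceil a_H/2\rceil\quad(H\notin J).
\]
On a summand with some $b_H>0$, both possible values of $a_H$ are positive. So $\delta_H$ maps one half of this summand isomorphically onto the other, and the summand is exact. The summand $b=0$ is the augmented cochain complex of $\Sigma_y[J]$.

Since $\tU e_y$ is free over $R$, the complex $(Ue_y,\delta)$ is quasi-isomorphic to the Koszul complex of the $\theta_\xi$ on $(\tU e_y,\delta)$. By Nakayama's lemma,
\begin{equation}\label{exact}
e_x\Kos_y\text{ is exact whenever }\Sigma_y[\Sep(x,y)]\text{ is acyclic.}
\end{equation}
By Lemma~\ref{link}, this covers all $x\neq y$.

If $x=y$, then $(\tU e_y,\delta)$ has cohomology $k$, so $(Ue_y,\delta)$ has cohomology only in degrees $0,\ldots,d$. Thus $e_y\Kos_y$ is homotopy equivalent to a free complex in these degrees. For $H\in\Sigma_y$, the action of $\ell_H$ factors through a neighbour of $y$, and so kills the homology. These labels span $k^d$, so the homology has finite length. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, it vanishes in positive degrees. In degree zero it is $k$.
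\end{proof}

\begin{theorem}\label{symmetric}
$U_\X$ is symmetric, and each $Ue_y$ has Loewy length $2d+1$.
\end{theorem}

\begin{proof}
We use the commuting presentation. The line $e_yU_{2d}e_y$ is spanned by the elements $t_\sigma e_y$, where $t_\sigma=\prod_{H\in\sigma}t_H$ and $\sigma$ is maximal in $\Sigma_y$. Adjacent maximal faces $\rho\cup\{H\}$ and $\rho\cup\{G\}$ satisfy
\[
\big(\det(\ell_\rho,\ell_H)\,t_{\rho\cup\{H\}}+\det(\ell_\rho,\ell_G)\,t_{\rho\cup\{G\}}\big)e_y=0.
\]
So every $t_\sigma e_y$ is nonzero. The vectors $y_Hv_H$ and $y_Gv_G$ lie on opposite sides of the span of $v_\rho$. Hence the formula
\[
\tr(t_\sigma e_y)=(-1)^{|\Sep(o,y)|}\Big(\prod_{H\in\sigma}y_H\Big)\frac{\operatorname{sign}\det(v_H)_{H\in\sigma}}{\det(\ell_H)_{H\in\sigma}}
\]
respects these relations. It defines a linear form on $U$, zero in degrees other than $2d$. The right hand side is the same at all vertices $y$ of the tile $\sigma$.

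Let $x,y$ be the ends of an $H$-edge. Then $e_yUe_x$ is $u_H$ times the face ring of the star of $H$, modulo the $\theta_\xi$. Eliminating $t_H$, we see that $e_yU_{2d-1}e_x$ is spanned by the elements $b=u_Ht_{\sigma\setminus\{H\}}e_x$, for tiles $\sigma$ containing the edge. For the arrow $a=u_He_y$ we have $ab=t_\sigma e_x$ and $ba=t_\sigma e_y$. Since arrows generate, the form $\tr(ab)$ on $U$ is symmetric. It is nondegenerate because $\tr$ is nonzero on the simple socle of each $Ue_y$. The Loewy length is given by Lemma~\ref{local}.
\end{proof}

\section{Highest weight categories}

Given a partial order on $\X$, let $\Delta(x)$ be the largest quotient of $Ue_x$ supported on vertices $\preceq x$. We call $U$ \emph{quasi-hereditary} if, for all $x$, we have $\dim e_x\Delta(x)=1$ and the kernel of $Ue_x\to\Delta(x)$ is filtered by modules $\Delta(z)$ with $z\succ x$. As in \cite{CT}, intervals need not be finite. The property passes to refinements of the order, so we consider only total orders. The \emph{top} of a cube is its greatest vertex.

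\begin{proposition}\label{criterion}
$U_\X$ is quasi-hereditary for a total order if and only if each vertex $x$ has a tile $\lambda x$ such that the cubes with top $x$ are exactly the faces of $\lambda x$ containing $x$.
\end{proposition}

\begin{proof}
Let $\Gamma_x\subseteq\Sigma_x$ be the complex of cubes with top $x$. By Lemma~\ref{local}, $\Delta(x)=k[\Gamma_x]/(\theta)$. Squarefree monomials survive in this quotient, so $\Delta(x)$ is nonzero at every vertex of these cubes.

Suppose $U$ is quasi-hereditary. All $t_H$ vanish in $\Delta(x)$, so $\Gamma_x$ has at most $d$ vertices. In particular distinct tiles have distinct tops. Brauer--Humphreys reciprocity gives $f_y=\sum_x(\dim e_y\Delta(x))^2$. The tops of the $f_y$ tiles at $y$ exhaust this sum. Since $x=y$ contributes, $y$ is the top of a tile, and $\Gamma_y$ is the corresponding simplex.

Conversely, if the condition holds, $\Delta(x)$ has a basis indexed by the vertices of $\lambda x$. Filter $Ue_y$ by the submodules $\sum_{z\succeq x}Ue_zUe_y$. The section at $x$ is a quotient of $\Delta(x)$ if $y\in\lambda x$, and is zero otherwise. Since $\dim Ue_y=2^df_y$, each of these $f_y$ quotients is the whole of $\Delta(x)$.
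\end{proof}

Given $w\in\bbr^d$ and tiles $T,T'$ with a common facet, write $T\to T'$ if $w$ points across that facet from $T$ into $T'$. The next lemma is a form of the Edmonds--Fukuda--Mandel example \cite[\S10.4]{OM}.

\begin{lemma}\label{cycle}
There is a tiled zonotope $\Omega\subset\bbr^3$, generated by six vectors in general position, in which six tiles form a directed cycle for every $w$ in some nonempty open cone $C$.
\end{lemma}

\begin{proof}
In $\mathbb C\times\bbr$ put $a_j=(\omega^j,1)$ and $b_j=(3\omega^j,1)$, where $\omega=e^{2\pi i/3}$ and $j\in\bbz/3$. Take the subdivision of their zonotope dual to the planes $\langle a_j,p\rangle=0$ and $\langle b_j,p\rangle=1$. At the vertex dual to the region $\{\langle a_j,p\rangle<0,\ \langle b_j,p\rangle<1\}$, the cells have edges $\{a_0,a_1,a_2\}$ and $\{a_j,a_{j+1},b_j,b_{j+1}\}$. Each of the last three has two tilings, inducing the two diagonals of its quadrilateral vertex figure. Choose the diagonal $a_jb_{j+1}$. Now replace $a_j$ by $(e^{-i\eta}\omega^j,1)$ with $\eta>0$ small, which deforms the tiling. For $w$ near $(0,1)$ we have
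\[
\{a_j,b_j,b_{j+1}\}\to\{a_j,a_{j+1},b_{j+1}\}\to\{a_{j+1},b_{j+1},b_{j+2}\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{qh}
If $d\leq2$, then $U_\X$ is quasi-hereditary for some order. For every $d\geq3$ there is a tiling of $\bbr^d$ for which $U_\X$ is not quasi-hereditary, whatever the labelling and the order.
\end{theorem}

\begin{proof}
Let $d\leq2$ and let $w$ be generic. Convex sets in the plane with disjoint interiors have a depth order in every direction \cite{GY}. So the tiles can be totally ordered with $T\succ T'$ whenever $T\to T'$. Let $\lambda x$ be the tile entered from $x$ in the direction $w$, and order $\X$ by this bijection. The least tile containing a cube $Q$ is the one entered from the relative interior of $Q$ in the direction $w$. It is $\lambda x$ for a vertex $x$ of $Q$. Every vertex $y$ of $\lambda x$ has $\lambda y\preceq\lambda x$, so Proposition~\ref{criterion} applies.

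The condition of that proposition passes to a wall $H$, on ordering the $H$-edges by their tops. Taking products with the tiling of a line, we need only construct an example with $d=3$.

Choose rotated copies $\Omega_1,\ldots,\Omega_m$ of $\Omega$ whose cones $C_j$ cover $\bbr^3\setminus\{0\}$. Choose a simple polytope $P$ so nearly round that the three outer facet normals at each vertex lie in a common $C_j$. Let $F$ consist of these normals and the generators of the $\Omega_j$. After a small perturbation, $F$ together with the standard basis is in general position.

Form an arrangement from the facet planes of $P$, the planes $x_i\in\bbz$, and for each $j$ six concurrent planes normal to the generators of $\Omega_j$. Shrinking $P$ and choosing positions generically, we may assume that $P$ is a chamber, and that four planes meet only at the $m$ chosen points. The dual tiling, in the sense of \cite{dB}, consists of parallelepipeds and one translate of each $\Omega_j$. Subdivide the latter as in Lemma~\ref{cycle}, to obtain $\X$. Each vector of $F$ belongs to a single zone, and any three of these zones meet.

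Suppose an order satisfies Proposition~\ref{criterion}, and order the tiles by their tops. Leaving $\lambda x$ through a facet containing $x$ leads to a greater tile. Leaving through any other facet leads to a smaller one, namely the tile of the top of that facet. Hence the tiles along each line $H\cap G$ are strictly monotone. For $H,G\in F$, the direction of decrease selects a side of the plane spanned by $v_H,v_G$; call it the \emph{positive side}.

Take four zones $H,G_1,G_2,G_3\in F$. The $G_i$ cut out a triangle in $H$; orient each $G_i$ towards the opposite corner. Moving along $H\cap G_1$ from $G_2$ to $G_3$, we move towards the side of $v_{G_2}$ and away from that of $v_{G_3}$, and similarly on the other edges. So the $v_{G_i}$ are positively dependent modulo $v_H$. The only two choices of sides with empty intersection therefore correspond to the two cyclic orientations of the triangle. These cannot occur, so the three positive sides have a common point.

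Las Vergnas's theorem \cite[Theorem 7.1.8]{OM} says that a choice of sides of the hyperplanes of an oriented matroid comes from a single element extension, provided it does so in all minors of rank two on three elements. So the oriented matroid of $F$ has an extension by an element $f$ lying on every positive side.

Let $o$ be the vertex dual to $P$, and let $v_1,v_2,v_3$ be the edges of $\lambda o$ leaving $o$. They lie in some $C_j$. Each is on the positive side of the plane spanned by the other two, so $(v_1,v_2,v_3,f)$ is a circuit with signs $(+,+,+,-)$. By orthogonality of circuits and cocircuits, $f$ is on the same side as $C_j$ of each of the six planes involved in the cycle of $\Omega_j$. Every arrow of that cycle thus leads to a smaller tile, which is impossible.
\end{proof}

\section{Derived equivalences}

Throughout this section $\X$ and $\X'$ are matched and have the same labels. We write $V'=V_{\X'}$, and so on.

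\begin{theorem}\label{sufficient}
$U_\X$ and $U_{\X'}$ are derived equivalent as graded algebras.
\end{theorem}

\subsection{The bimodule}
Let $M$ be the free $S$-module on symbols $m_{xy}$, for $x\in\X$ and $y\in\X'$. It is a $V$-$V'$-bimodule under
\[
p_{wx}m_{xy}=\ell(w,x,y)m_{wy},\qquad m_{xy}p_{yz}=\ell(x,y,z)m_{xz}.
\]
These products of labels are finite even when $\Sep(x,y)$ is not, and associativity is checked one zone at a time. Fix $o\in\X$ and $o'\in\X'$. Then $M$ is graded by the finite sum
\[
\deg m_{xy}=\tfrac12\sum_H(o_Ho'_H-x_Hy_H).
\]

We first give a cellular resolution of $Me_y$, in the manner of Bayer and Sturmfels \cite{BS}. For a cube $Q$ of $\X$, let $Q_y$ be the vertex of $Q$ which differs from $y$ in all zones of $Q$. Put $P_Q=Vm_{Q_y,y}\subseteq Me_y$. This is a shift of $Ve_{Q_y}$, and $P_Q\subseteq P_{Q'}$ whenever $Q'$ is a face of $Q$.

\begin{lemma}\label{resolution}
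With the cellular differential, $\bigoplus_QP_Q$ is a projective resolution of $Me_y$.
\end{lemma}

\begin{proof}
We have $e_xP_Q=\ell(x,Q_y,y)Sm_{xy}$. Replace the labels by independent variables $s_H$. In multidegree $b$, the augmented complex at $x$ becomes the augmented chain complex of $\X_\tau$, where $\tau$ is the restriction of $x$ to $\{H\mid x_H=y_H,\ b_H=0\}$. This contains $x$, so it is acyclic. A bounded exact complex of free modules splits, and so stays exact when we set $s_H=\ell_H$.
\end{proof}

Below, $\RHom$ denotes the direct sum over all grading shifts.

\begin{proposition}\label{ext}
For $y,z\in\X'$, right multiplication gives an isomorphism $e_yV'e_z\to\RHom_V(Me_y,Me_z)$.
\end{proposition}

\begin{proof}
Let $\pi$ be right multiplication by $p_{yz}$. Put $Y_H=\{h_H=y_H\}$, a subcomplex of $\X$, and
\[
I(Q)=\{H\in\Sep(y,z)\mid Q\not\subseteq Y_H\}.
\]
Then $\Hom_V(P_Q,Me_z)$ is free over $S$ on $\pi/\prod_{H\in I(Q)}\ell_H$. We apply $\Hom_V(-,Me_z)$ to the resolution. There are finitely many possible sets $I(Q)$, and $S$ is finite dimensional in each degree. The resulting complex is therefore obtained, by specialising $s_H$ to $\ell_H$, from the analogous complex of free modules over $k[s_H\mid H\in\Sep(y,z)]$.

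Its multidegrees $b$ have entries at least $-1$. Put $J=\{H\mid b_H=-1\}$. In multidegree $b$ we find the cochains supported on cubes with $I(Q)\supseteq J$, that is, the cochain complex of the pair $(\bbr^d,\bigcup_{H\in J}Y_H)$. If $J=\emptyset$, its cohomology is $k$ in degree zero. Otherwise all intersections of these $Y_H$ are nonempty, by Proposition~\ref{signs}. They are then acyclic, so is their union, and the cohomology vanishes. Thus the complex, augmented by the free module on $\pi$, is exact. As before it stays exact after specialisation.
\end{proof}

\subsection{The equivalence}
Let $\D_\X$ be the derived category of complexes of graded $V$-modules with finite dimensional total cohomology. It is generated by the shifts of the $L_x$, and its objects are perfect by Theorem~\ref{koszul}. Koszul duality \cite{BGS,MOS} identifies $\D_\X$ with the bounded homotopy category of finitely generated graded projective $U$-modules. It takes $L_x$ to $Ue_x$, and $\langle1\rangle[1]$ to $\langle-1\rangle$.

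\begin{proof}[Proof of Theorem~\ref{sufficient}]
By Proposition~\ref{ext}, the functor $\Phi=M\otimes^L_{V'}-$ is fully faithful on perfect complexes, and so on $\D_{\X'}$. We claim that $\Phi L_y=M\otimes_{V'}\Kos'_y$ lies in $\D_\X$. The proof of \eqref{exact} used only the signs of $x$. So it shows that $e_xM\otimes_{V'}\Kos'_y$ is exact whenever $\Sigma'_y[\Sep(x,y)]$ is acyclic. Orient the zones so that all signs of $y$ are $-1$. Proposition~\ref{fan} then gives this acyclicity for all but finitely many $x\in\X$. At the remaining vertices the homology is finitely generated over $S$. It is killed by $S_{>0}$, whose action on the resolution $\Kos'_y$ is null-homotopic. The claim follows.

Exchanging the tilings gives a fully faithful functor $\Phi':\D_\X\to\D_{\X'}$. Its bimodule is $M$ with the two sides exchanged by the anti-involutions. Let $*$ be the graded linear dual, twisted by the anti-involution. The right adjoint $\Psi=\RHom_V(M,-)$ of $\Phi$ satisfies $\Psi(W^*)\cong(\Phi'W)^*$, naturally in $W\in\D_\X$. So $\Psi$ maps $\D_\X$ fully faithfully to $\D_{\X'}$. Adjoint functors which are both fully faithful are equivalences. Under Koszul duality, the $\Phi L_y$ thus become a graded tilting family with endomorphism algebra $U'$.
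\end{proof}

\begin{proposition}\label{finite}
If $\Sep(o,o')$ is finite, then $V_\X$ and $V_{\X'}$ are also derived equivalent as graded algebras. Hence the bounded derived categories of finite dimensional graded modules over $U_\X$ and $U_{\X'}$ are equivalent.
\end{proposition}

\begin{proof}
The walls with a given direction are disjoint graphs, and so form two chains leading away from $o$. Each $\Sep(o,x)$ meets each of these finitely many chains in an initial segment. Fix $y\in\X'$. By Dickson's lemma, and the finiteness of $\Sep(o,y)$, only finitely many of the sets $\Sep(x,y)$ with $x\in\X$ are minimal under inclusion. Let $J$ be their union, and let $Y$ be the finite subcomplex of $\X$ which agrees with $y$ outside $J$.

The proof of Lemma~\ref{resolution} works with the cubes of $Y$ alone. Indeed $Y\cap\X_\tau$ contains any $x_0$ for which $\Sep(x_0,y)$ is minimal and contained in $\Sep(x,y)$. So $Me_y$ is perfect. By symmetry $e_xM$ is perfect over $V'$, and $Ve_x\cong\RHom_{V'}(e_xM,M)$. Hence $Ve_x$ lies in the thick subcategory generated by the shifts of the $Me_y$, and the $Me_y$ form a tilting family. The last assertion is Koszul duality.
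\end{proof}

This applies, for example, to any two Cubist subsets with equal shadows.

\section{Recovering the nerve}

\begin{theorem}\label{necessary}
Let $k$ be algebraically closed, and let $\X,\X'$ be labelled tilings of positive dimensions $d,d'$. If $U_\X$ and $U_{\X'}$ are derived equivalent, there are isomorphisms $\phi:N(\X)\to N(\X')$ and $g:k^d\to k^{d'}$ with $g\ell_H\in k^\times\ell'_{\phi H}$ for all $H$.
\end{theorem}

We shall make the equivalence graded, lift it to $\tU$, and read the nerve from the centre of $\tU$. The idea of studying a Koszul algebra through the centre of such a deformation comes from \cite{BLPPW}.

\subsection{The centre}
Write $N=N(\X)$. Let $\hat k[N]$ be the graded ring whose homogeneous elements are the possibly infinite linear combinations of monomials in the $t_H$, of one degree, supported on faces of $N$. The following is an analogue of the calculations in \cite{BLPW,KM}.

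\begin{lemma}\label{centre}
Let $R\to R_1$ be a graded homomorphism to a polynomial ring in finitely many variables of degree $2$, possibly none. The homogeneous elements of $Z(\tU\otimes_RR_1)$ span the ring $\hat k[N]\otimes_RR_1$.
\end{lemma}

\begin{proof}
For a cube $Q$, let $\St Q\subseteq N$ be the complex generated by the $\sigma(Q')$ with $Q'\supseteq Q$. Its face ring in the $t_H$ is a shift of $e_x\tU e_y$, for opposite vertices $x,y$ of $Q$. So it is free over $R$, on generators of degree at most $2d$. Form the cellular cochain complex
\[
C^j=\prod_{\dim Q=j}k[\St Q],
\]
with products taken degree by degree. Its terms are free over $R$, and base change to $R_1$ commutes with these products. An element of $C^0\otimes_RR_1$ commutes with the arrows exactly when it is a cocycle.

A monomial with support $\sigma$ occurs at the faces of the cubes which meet the flat of $\sigma$. These form the product of that flat with $[-1,1]^\sigma$, which is contractible. So $C^\bullet$ has cohomology $\hat k[N]$, in degree zero. Being bounded and free, it splits over $R$, and the result follows.
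\end{proof}

\subsection{Gradings}
Let $k$ be algebraically closed, and let $(T_y)_{y\in\X'}$ be a tilting family of minimal complexes for $U$, with endomorphism algebra $B\cong U'$.

\begin{lemma}\label{grade}
The $T_y$ can be graded so that $B\cong U'$ as graded algebras.
\end{lemma}

\begin{proof}
We begin with the usual argument that rigid objects are gradable; compare \cite{Rou}. Let $G$ be the product of the automorphism groups of the terms of $T_y$. It acts on the variety of differentials on these terms. The orbit of $T_y$ is open, because $\Hom(T_y,T_y[1])=0$. It is therefore preserved by the connected group $\mathbb G_m$, acting through the grading of $U$. So the stabiliser of $T_y$ in $G\rtimes\mathbb G_m$ maps onto $\mathbb G_m$, and contains a one-parameter subgroup with nontrivial image. This grades $T_y$ by $\frac1n\bbz$, for some $n$. As $T_y$ is indecomposable, only one coset of $\bbz$ occurs, and we may take it to be $\bbz$.

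Now $B$ has a grading, and we compare it with the standard one. The map $Z(U)\cong Z(B)\to e_yBe_y$ is onto, by Lemma~\ref{local} for $U'$. By Lemma~\ref{centre}, $Z(U)$ acts on $T_y$ through polynomials in the $t_H$. So the maximal ideal $\mathfrak m_y$ of $e_yBe_y$ is generated in degree $2$. In particular the radical of $B$ is homogeneous.

For an arrow $a$ of $U'$, let $n(a)$ be the new degree of the corresponding line in $\rad B/\rad^2B$. The algebra $\bigoplus\rad^iB/\rad^{i+1}B$ is again $U'$. In it, the product of $a$ with its reverse $\bar a$ is a nonzero element of $\mathfrak m_y/\mathfrak m_y^2$, and the two paths round a square are nonzero and proportional. They are nonzero because they divide some $t_\sigma e_y$. Hence $n(a)+n(\bar a)=2$, and $n-1$ is a cellular $1$-cocycle on $\bbr^{d'}$. It is a coboundary, so we may shift the $T_y$ to make $n=1$. Then $B$ is generated by its idempotents and by elements of degree one, and so is isomorphic to $\bigoplus\rad^iB/\rad^{i+1}B$.
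\end{proof}

\subsection{Lifting}
The first part of the next proof follows Rickard \cite{R3}.

\begin{lemma}\label{lift}
There is a linear map $g:k^d\to k^{d'}$, inducing $R'\to R$, such that $\tU$ has a graded tilting family whose endomorphism $R$-algebra is $\tU'\otimes_{R'}R$.
\end{lemma}

\begin{proof}
Lift the differential of the graded complex $T_y$ to $\tU$, modulo successive powers of $R_{>0}$. The obstructions lie in sums of copies of $\Hom(T_y,T_y[2])=0$, and the process stops for degree reasons. We obtain complexes $\tilde T_y$. Each $\Hom^\bullet(\tilde T_y,\tilde T_z)$ is a finite graded free complex over $R$, whose reduction has cohomology only in degree zero. So it is homotopy equivalent to a free module. The endomorphism algebra $\tilde B$ of the $\tilde T_y$ is thus free over $R$, with reduction $U'$.

To prove generation, let $\tilde W$ be a graded perfect complex over $\tU$. Its reduction $W$ corresponds to a minimal complex of projective $U'$-modules. If that is zero, then $\tilde W=0$ by Nakayama's lemma. Otherwise its last term, in degree $j$ say, gives a map $T[-j]\to W$, where $T$ is a sum of graded shifts of the $T_y$. This map lifts to $\tilde T[-j]\to\tilde W$, since $\Hom^\bullet(T,W)$ has no cohomology above degree $j$. The cone corresponds to a shorter complex, and we conclude by induction.

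The map $\tilde B\to U'$ is bijective in degrees $0$ and $1$, and its kernel in degree $2$ is $\bigoplus_yR_2e_y$. The relations of $\tU'$ join distinct vertices, so they hold in $\tilde B$. The resulting homomorphism $\tU'\to\tilde B$ takes $\theta'_\xi e_y$ to $r_ye_y$ for some $r_y\in R_2$. For an arrow $a$ between $y$ and $z$ we have $(r_y-r_z)a=0$, so $r_y=r_z$ by freeness. This defines $g$. Finally $\tU'\otimes_{R'}R\to\tilde B$ is a map of graded free $R$-modules which is bijective modulo $R_{>0}$, and so is an isomorphism.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Lemmas~\ref{centre} and \ref{lift} give a bicontinuous isomorphism of graded $R$-algebras
\begin{equation}\label{centres}
\hat k[N]\cong\hat k[N']\otimes_{R'}R.
\end{equation}
A continuous homomorphism $\hat k[N]\to k$ factors through the face ring of a finite subcomplex. These homomorphisms are therefore the points of
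\[
\mathcal A(N)=\bigcup_{\sigma\in N}k^\sigma\ \subseteq\ \bigoplus_{H\in E}k.
\]
Restriction to $R$ is the map $\mathcal A(N)\to k^d$ given by $c\mapsto\sum c_H\ell_H$.

Suppose $gw=0$ for some $w\neq0$. The right side of \eqref{centres} has at most one continuous point above $w$, since the labels of a face of $N'$ are independent. The left side has one in $k^\sigma$ for every tile $\sigma$. These do not all coincide, since no zone meets every tile. So $g$ is injective, and $d\leq d'$. By symmetry $d=d'$, and $g$ is bijective.

The continuous dual of the degree $2$ part of \eqref{centres} is now a linear isomorphism $\bigoplus_Ek\to\bigoplus_{E'}k$. It lies over $g$, and takes $\mathcal A(N)$ onto $\mathcal A(N')$. The maximal linear subspaces of $\mathcal A(N)$ are the $k^\sigma$ with $\sigma$ maximal. Their minimal nonzero intersections are the coordinate lines, by the remarks following Lemma~\ref{wall}. So coordinate lines go to coordinate lines, and this defines $\phi$.
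\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1). Assume (1), and extend scalars to an algebraic closure $\bar k$. Theorem~\ref{necessary} gives $\phi$, and an invertible $g$ over $\bar k$.

Suppose $k\supseteq\bbr$. The conditions $gv_H\in\bar kv'_{\phi H}$ are real linear equations on $g$. Having an invertible solution over $\bar k$, they have one over $\bbr$, which gives (3). Conversely, given (3), apply $g$ and change signs of edge vectors to make the tilings matched. Their labels then agree up to scalars, and Theorem~\ref{sufficient} gives (2).

In the unimodular case, linear dependence among edge vectors is the same over every field. So under either (1) or (3), the map $\phi$ preserves linear dependence. Write the edge vectors in the bases given by a tile and its image under $\phi$. We obtain two totally unimodular matrices with the same support. By Camion's theorem \cite[\S10.1]{O}, they differ only by signs of rows and columns. Hence $gv_H=\pm v'_{\phi H}$ for some $g\in GL_d(\bbz)$. This gives (3), and gives (2) by Theorem~\ref{sufficient}.
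\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubist}]
Along a generic line parallel to $v_j$, the coordinate $x_j$ increases by one across each zone with edge vector $v_j$, and is otherwise constant. So such a zone consists of all the edges from $x_j=m-1$ to $x_j=m$, for one value of $m$; call it $(j,m)$. Consider the $(r-1)$-cube in $\bbz^r$ with greatest vertex $x$ and missing direction $i$. It is a tile exactly when $x\in\X^-$ and increasing $x_i$ by one leaves $\X^-$. So the zones are the $(j,m)$ with $m\in E_j$, and the maximal faces of $N(\X)$ are the points of the shadows. For $r\geq3$ the $v_j$ are pairwise nonparallel, and every permutation of them is induced by a linear map. Condition (3) of Theorem~\ref{main} is therefore the stated one.
\end{proof}

\section{Open questions}

Does Proposition~\ref{finite} have a converse? That is, if $V_\X$ and $V_{\X'}$ are derived equivalent, can the tilings be matched, after a linear map, so that only finitely many zones separate $o$ from $o'$?

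For general labellings, Theorem~\ref{necessary} recovers the nerve and the labels up to linear maps and scalars, whereas Theorem~\ref{sufficient} also uses the real directions. Can the real directions be dispensed with?

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BLPPW} T. Braden, A. Licata, C. Phan, N. Proudfoot and B. Webster, \emph{Localization algebras and deformations of Koszul algebras}, Selecta Math. 17 (2011).

\bibitem{BLPW} T. Braden, A. Licata, N. Proudfoot and B. Webster, \emph{Gale duality and Koszul duality}, Adv. Math. 225 (2010).

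\bibitem{dB} N. G. de Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the plane I, II}, Indag. Math. 43 (1981).

\bibitem{CT} J. Chuang and W. Turner, \emph{Cubist algebras}, Adv. Math. 217 (2008), arXiv:0710.5457.

\bibitem{EM} J. N. Eberhardt and C. Mautner, \emph{Koszul duality and determinant formulas for affine hyperplane arrangements}, arXiv:2611.13050.

\bibitem{GY} L. Guibas and F. Yao, \emph{On translating a set of rectangles}, Proc. 12th ACM Symposium on Theory of Computing, 1980.

\bibitem{K} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{KM} E. Kowalenko and C. Mautner, \emph{A category $\mathcal O$ for oriented matroids}, arXiv:2102.11320.

\bibitem{L} J. Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. 104 (1983).

\bibitem{MOS} V. Mazorchuk, S. Ovsienko and C. Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. 361 (2009).

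\bibitem{MW} M. McBreen and B. Webster, \emph{Homological mirror symmetry for hypertoric varieties I}, arXiv:1804.10646.

\bibitem{O} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem{R1} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).

\bibitem{R2} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).

\bibitem{R3} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).

\bibitem{Rou} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{SV} \v S. \v Spenko and M. Van den Bergh, \emph{Tilting bundles on hypertoric varieties}, arXiv:1805.05285.

\bibitem{St} R. Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser, 1996.

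\bibitem{T} W. Turner, \emph{Cubes and cohomology}, preprint.

\bibitem{Z} P. Zhou, \emph{Twisted polytope sheaves and coherent-constructible correspondence for toric varieties}, arXiv:1701.00689.

\end{thebibliography}

\end{document}
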